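\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Compl}{{\mathbb C}}
\newcommand{\disc}{{\mathbb D}}
\newcommand{\Mk}{{\mathcal M}}
\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Leb}{{\mathcal L}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Interior of the ``Mandelbrot set'' for a pair of linear maps]
{On the interior of the ``Mandelbrot set'' for a pair of linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Mk$ be the set of $\lam$ in the unit disc for which the maps
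$\lam z\pm1$ have a connected attractor. Solomyak and Xu proved that interior
points are dense in a part of $\Mk$ adjacent to the imaginary axis.
We give two short, independent proofs of their theorem. The first divides a
polynomial by a real quadratic and rounds coefficients; its only estimate is
one triangle inequality. The second rests on a lemma about chords of a path.
It needs no self-covering set, and in about a page it yields Bandt's
conjecture, first proved by Calegari, Koch and Walker, that every non-real
point of $\Mk$ is a limit of interior points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lam$ be a point of the open unit disc $\disc$. The iterated function
system $\{\Compl;\ \lam z-1,\lam z+1\}$ has the compact attractor
\begin{equation}\label{eq-attr}
A_\lam=\Big\{\sum_{k=0}^\infty \pm\lam^k\Big\}
=(\lam A_\lam-1)\cup(\lam A_\lam+1),
\end{equation}
where all choices of signs are allowed. We are concerned with the set
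$$
\Mk:=\{\lam\in\disc:\ A_\lam \text{ is connected}\},
$$
whose study began with Barnsley and Harrington \cite{BH}. Bandt \cite{bandt}
conjectured that every non-real point of $\Mk$ is a limit of interior points.
Solomyak and Xu \cite{SX} proved this in a region $H$ near the imaginary
axis, and Calegari, Koch and Walker \cite{CKW} proved it in general. Further
proofs and extensions appear in \cite{EJS,EJ,esp,kew}.

Our first aim is to reduce the proof of the Solomyak--Xu theorem to a few
lines. The proofs in \cite{SX,EJS,EJ} construct, for each $\lam$, a plane
figure which is covered by three smaller copies of itself. This construction
can be skipped. The inequality that cuts out $H$ says that the absolute values
of the coefficients of $(1-z/\lam)(1-z/\ov\lam)$ add up to less than $4$, and
the theorem follows from this by rounding.

We then give a second proof, in which the shape of $H$ plays no role, so that
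it covers the whole conjecture. It follows the outline of \cite{CKW}, but the
construction of ``traps'' and the classification of convex attractors are
replaced by an application of the intermediate value theorem.

\section{Statement of results}

\subsection{Basic facts.}
Let
$$
\Bk=\Big\{1+\sum_{k=1}^\infty a_kz^k:\ a_k\in\{-1,0,1\}\Big\}.
$$
It is classical \cite{BH} that
\begin{equation}\label{eq-zeros}
\Mk=\{\lam\in\disc:\ f(\lam)=0\text{ for some }f\in\Bk\}.
\end{equation}
Indeed, the differences between points of $\lam A_\lam+1$ and points of
$\lam A_\lam-1$ are exactly the numbers $2f(\lam)$, $f\in\Bk$. If these two
pieces are disjoint, then $A_\lam$ is disconnected. If they meet, then
iterating $K\mapsto(\lam K-1)\cup(\lam K+1)$ from a large closed disc gives
connected compact sets decreasing to $A_\lam$.

We also use Hurwitz's Theorem: if holomorphic functions $f_n$ converge locally
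uniformly in $\disc$ to $f\not\equiv0$, then any neighborhood of a zero of $f$
contains a zero of $f_n$ for all large $n$.

\medskip

\noindent{\bf Notation.} As in \cite{SX}, we write $\Mk_0$ for the set of
zeros in $\disc$ of the \emph{polynomials} in $\Bk$, and $\Leb_2$ for area.
We put $B_r(z_0)=\{z:\ |z-z_0|<r\}$ and $B_r=B_r(0)$.

\subsection{The set $\Mk$ near the imaginary axis.}
The region of Solomyak and Xu is
$$
H=\{\lam\in B_{1/\sqrt2}:\ \RE\lam>0,\ \IM\lam>0\}\setminus B_{2/3}(1/3).
$$
Since $|\lam-\frac13|>\frac23$ is equivalent to $1+2\RE\lam<3|\lam|^2$, its
interior lies in the open set
$$
L:=\{\lam\in\disc\setminus\R:\ 1+2|\RE\lam|<3|\lam|^2\}.
$$

\begin{theorem}\label{th-main}
We have $\Mk_0\cap L\subset\Int(\Mk)$ and $\Mk\cap L\subset\clos(\Int(\Mk))$.
In particular,
$$
\Mk\cap\Int(H)\subset\clos(\Int(\Mk)).
$$
\end{theorem}

The last inclusion is \cite[Theorem 2.1]{SX}. It was proved there with
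self-covering rectangles, by a method related to that of Indlekofer, J\'arai
and K\'atai \cite{IJK}. Espigul\'e, Juher and Salda\~na \cite{EJS} simplified
the choice of rectangle and allowed any number of equally spaced digits.
Espigul\'e and Juher \cite{EJ} replaced the rectangle by a parallelogram.
Theirs is the simplest earlier proof known to us and the closest to our first
one; the two are compared at the end of Section 3.

\subsection{The set $\Mk$ off the real axis.}
The following theorem is due to Calegari, Koch and Walker
\cite[Theorem 7.2.7]{CKW}. It also contains \cite[Theorem 2.1]{SX}.

\begin{theorem}\label{th-bandt}
$\Mk\setminus\R\subset\clos(\Int(\Mk))$.
\end{theorem}

Espigul\'e \cite{esp} extended their proof to larger digit sets. Kewarth
\cite{kew} obtained the stronger statement $\Mk_0\setminus\R\subset\Int(\Mk)$,
also for larger digit sets. We prove Theorem~\ref{th-bandt} in Section 4,
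without using Section 3 or any result of these papers.

\section{Interior points of $\Mk$ near the imaginary axis}

\begin{proof}[Proof of Theorem~\ref{th-main}]
For $\lam\in L$ consider the real quadratic
$$
q_\lam(z)=(1-z/\lam)(1-z/\ov\lam)=1+\alpha z+\beta z^2,
\qquad |\alpha|+|\beta|=\frac{2|\RE\lam|+1}{|\lam|^2}<3.
$$
An identity of power series $\sum a_kz^k=q_\lam(z)\sum x_kz^k$ means that
\begin{equation}\label{eq-rec}
a_k=x_k+\alpha x_{k-1}+\beta x_{k-2}\qquad(k\ge0,\ \ x_{-1}=x_{-2}=0).
\end{equation}

Let $\lam_0\in L$ be a zero of a polynomial $p(z)=\sum_{k=0}^na_kz^k$ in
$\Bk$. Equations \eqref{eq-rec} for $k\le n$ determine real numbers
$x_0,\dots,x_n$, which depend continuously on $\lam\in L$. Since $p$ vanishes
at both $\lam_0$ and $\ov\lam_0\ne\lam_0$, the quotient $p/q_{\lam_0}$ is a
polynomial of degree at most $n-2$. So $x_{n-1}=x_n=0$ at $\lam_0$, and
$|x_{n-1}|,|x_n|\le\frac12$ for all $\lam$ near $\lam_0$.

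Fix such a $\lam$. For $k=n+1,n+2,\dots$ in turn, choose
$x_k\in[-\frac12,\frac12]$ so that the number $a_k$ defined by \eqref{eq-rec}
is an integer. Then
$$
|a_k|\le\tfrac12(1+|\alpha|+|\beta|)<2,
$$
so $f(z)=\sum_{k=0}^\infty a_kz^k$ belongs to $\Bk$. As the $x_k$ are bounded,
$f(z)=q_\lam(z)\sum x_kz^k$ holds throughout $\disc$. Hence $f(\lam)=0$ and
$\lam\in\Mk$. This proves that $\Mk_0\cap L\subset\Int(\Mk)$.

Finally, a point of $\Mk\cap L$ is a zero of a series in $\Bk$. By Hurwitz's
Theorem, applied to the partial sums, it is a limit of points of
$\Mk_0\cap L$.
\end{proof}

\noindent{\bf Remarks.} 1. The plan of passing to a polynomial and then
appending a tail comes from \cite{SX}. The bound on $a_k$ is of the kind used
to prove the stability of greedy sigma-delta quantizers, see, e.g.,
\cite{DGK}.

2. One has $\lam^{-k}\sum_{j\le k}a_j\lam^j=x_k-x_{k-1}/\ov\lam$. Read
geometrically, then, the proof keeps these rescaled partial sums in a
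parallelogram with sides $1$ and $1/\ov\lam$. These are the directions used in
\cite[Section 3]{EJ}, and our rounding amounts to the nearest-digit rule of
that paper. The argument there introduces adapted coordinates, computes the
inverse maps in them, and solves three inequalities for the two widths of a
self-covering parallelogram. It then places the parallelogram inside a
three-map attractor, and uses that entry of an orbit into it persists as
$\lam$ varies. Division by $q_\lam$ removes the need for these steps.

\section{The case of an arbitrary non-real $\lam$}

Here we prove Theorem~\ref{th-bandt}. Let
$$
\delta(\lam):=\dist(\lam A_\lam-1,\lam A_\lam+1)=2\min_{f\in\Bk}|f(\lam)|,
$$
so that $\Mk$ is the zero set of $\delta$. The series in \eqref{eq-attr} are
locally equicontinuous in $\lam$. Therefore $A_\lam$ varies continuously in
the Hausdorff metric, and $\delta$ is continuous. For $\lam\ne0$ the open
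neighborhoods $A_\lam(r):=A_\lam+B_r$ satisfy
\begin{equation}\label{eq-nbhd}
A_\lam(r)=\big(\lam A_\lam(r/|\lam|)-1\big)\cup
\big(\lam A_\lam(r/|\lam|)+1\big),
\end{equation}
and the two sets on the right meet if and only if $r>\delta(\lam)/2$.
The first lemma is a form of the ``short hop lemma''
\cite[Lemma 5.2.2]{CKW}.

\begin{lemma}\label{lem-hop}
If $\lam\ne0$ and $r>\delta(\lam)/2$, then $A_\lam(r)$ is path-connected.
\end{lemma}

\begin{proof}
This is clear for $r>\diam A_\lam$, and by \eqref{eq-nbhd} the statement for
$r/|\lam|$ implies the statement for $r$.
\end{proof}

The second lemma is the key step. It is proved at the end of the section.

\begin{lemma}\label{lem-chord}
Let $E\subset\Compl$ be path-connected, $u,v\in E$, and $w\in\Compl$. If the
line segment $[u+w,\,v-w]$ is disjoint from $E$, then $w\in E-E$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th-bandt}]
If $0\ne\lam\in\disc\setminus\Mk$ and $r=\delta(\lam)/2$, then the union
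\eqref{eq-nbhd} is disjoint, so
$\Leb_2(A_\lam(r))\ge2|\lam|^2\Leb_2(A_\lam(r))$. This gives the well-known
fact that $\Mk$ contains the annulus $2^{-1/2}<|\lam|<1$. It remains to
consider $\lam_0\in\Mk\setminus\R$ with $|\lam_0|<2^{-1/2}$.

By \eqref{eq-attr},
$\Leb_2(A_{\lam_0})\le2|\lam_0|^2\Leb_2(A_{\lam_0})$, so $A_{\lam_0}$ has zero
area. It does not lie in a line, because $2$ and $2\lam_0$ are differences of
its points. Hence it is not convex. Being closed, it contains points $u_0,v_0$
whose midpoint $m$ is not in $A_{\lam_0}$. Put
$$
w_0=\tfrac12(v_0-u_0),\qquad \eps=\tfrac14\dist(m,A_{\lam_0})>0.
$$
Let $U\subset B_{1/\sqrt2}\setminus\{0\}$ be any open disc about $\lam_0$ so
small that, for $\lam\in U$, both $\delta(\lam)$ and the Hausdorff distance
from $A_\lam$ to $A_{\lam_0}$ are less than $\eps$. It suffices to find a
non-empty open subset of $U\cap\Mk$.

Take $f\in\Bk$ with $f(\lam_0)=0$, and let $p_n$ be the sum of its terms of
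degree less than $n$. By Hurwitz's Theorem we can fix $n\ge2$ such that
$2p_n(z)+w_0z^n$ has a zero in $U$. Then the open set
$$
V=\{\lam\in U:\ |w(\lam)-w_0|<\eps\},\qquad\text{where }\
w(\lam)=-2\lam^{-n}p_n(\lam),
$$
is non-empty. We claim that $V\subset\Mk$.

Suppose that $\lam\in V$ and $\delta=\delta(\lam)>0$. Write $w=w(\lam)$ and
$E=A_\lam(\delta)$, and choose $u,v\in A_\lam$ within $\eps$ of $u_0,v_0$
respectively. Both $u+w$ and $v-w$ lie in the disc $B_{2\eps}(m)$, which is
disjoint from $E$ because $E\subset A_{\lam_0}(2\eps)$. By
Lemmas~\ref{lem-hop} and \ref{lem-chord}, $w\in E-E$. Thus
$|x-y-w|<2\delta$ for some $x,y\in A_\lam$. Write
$x-y=2\sum_{k\ge0}c_k\lam^k$ with $c_k\in\{-1,0,1\}$. The series
$g(z)=p_n(z)+z^n\sum_{k\ge0}c_kz^k$ belongs to $\Bk$, so
$$
\delta\le2|g(\lam)|=|\lam|^n\,|x-y-w|<\tfrac12\cdot2\delta=\delta,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-chord}]
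Suppose that $w\notin E-E$, and let $\gamma:[0,1]\to E$ be a path from $u$ to
$v$. The function $F(s,t)=\gamma(s)-\gamma(t)-w$ has no zeros on the square
$[0,1]^2$, so it has a continuous argument $\phi:[0,1]^2\to\R$. Since $F$ is
constant on the diagonal, $\phi(0,0)=\phi(1,1)$. Therefore
$\phi(s,0)-\phi(1,s)$ takes opposite values at $s=0$ and $s=1$, and it
vanishes for some $s$. For this $s$ the vectors
$$
F(s,0)=\gamma(s)-(u+w)\qquad\text{and}\qquad F(1,s)=(v-w)-\gamma(s)
$$
point in the same direction. Hence the point $\gamma(s)\in E$ lies on
$[u+w,\,v-w]$, contrary to the hypothesis.
\end{proof}

\noindent{\bf Remarks.} 1. Besides Lemma~\ref{lem-hop}, we owe to \cite{CKW}
the ideas of exploiting non-convexity, of steering $w(\lam)$ to a prescribed
value, and of showing that $\delta$ is smaller than itself. In \cite{CKW,esp}
the vector $w_0$ comes from a trap, a linked configuration of two translates
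of the attractor with its holes filled in. This requires the construction of
such a configuration and a description of the parameters for which the filled
attractor is convex \cite[Lemmas 7.2.2, 7.2.3]{CKW}. Lemma~\ref{lem-chord}
needs only one missing midpoint of the attractor itself, and zero area
provides that.

2. Kewarth \cite{kew} also uses zero area and chords of paths. By a longer
argument he shows that $A_\lam-A_\lam$ contains a neighborhood of the origin
for non-real $\lam\in\Mk\cap B_{1/\sqrt2}$, locally uniformly in $\lam$. We
work near $w_0$ instead, and so do not recover his stronger theorem.

3. For $w=\frac12(v-u)$, Lemma~\ref{lem-chord} reduces to the fact that half
of a chord of a path is again a chord. This is a case of the chord theorem of
L\'evy and Hopf, see \cite{hopf2}. The use of a continuous argument on pairs
of points of a curve goes back to Hopf \cite{hopf1}. A related result, with a
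proof due to Kleptsyn, is that the sum of two plane paths has interior points
outside degenerate cases \cite[Theorem 3.8]{HS}. Lemma~\ref{lem-chord} locates
such points for $E-E$ explicitly, which is what allows $\lam$ to vary.

\end{document}
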